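\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\G{\mathrm{G}}
\def\C{\mathrm{C}}
\def\R{\mathrm{R}}
\def\K{\mathrm{K}}
\def\X{\mathrm{X}}
\def\bfK{\mathbf{K}}
\def\bfU{\mathbf{U}}
\def\bbC{\mathbb{C}}
\def\bbQ{\mathbb{Q}}
\def\bbZ{\mathbb{Z}}
\def\calO{\mathcal{O}}
\def\frakp{\mathfrak{p}}
\def\sfw{\mathsf{w}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Tr}{Tr}

\title[K-theoretic Hall algebras, quantum groups and dimer models]
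{K-theoretic Hall algebras, symmetrizable quantum groups and dimer models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To a symmetrizable Cartan matrix we attach a quiver with potential whose localized K-theoretic Hall algebra embeds in a shuffle algebra. The Hall algebra is the positive half of the quantum loop group exactly when, of any two opposite entries of the matrix, one divides the other. This includes all finite, affine and symmetric types. We also show that the localized K-theoretic Hall algebra of any consistent dimer model is the positive half of its reduced quiver quantum toroidal algebra. The quantum toroidal superalgebras of $\mathfrak{gl}(m|n)$ with $m\neq n$ are a special case.
\end{abstract}

\maketitle

\section{Introduction and notation}

\subsection{Introduction}
Let $Q$ be a quiver with a potential $W$ which is invariant under a torus $T$. P\u adurariu \cite{P} defined a K-theoretic Hall algebra of $(Q,W)$ by means of categories of singularities. Let $\bfK(Q,W)$ be this algebra, with scalars extended to the fraction field $\K_T$ of the representation ring of $T$. It comes with a homomorphism
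$$\iota:\bfK(Q,W)\to\bfK(Q)$$
to the Hall algebra without potential, which is a shuffle algebra. The subalgebra $\bfU^+\subset\bfK(Q)$ generated in total dimension one is the positive half of the quantum loop group of $Q$ in the sense of \cite{N3}. The problem is to decide when $\iota$ is an isomorphism onto $\bfU^+$.

Varagnolo and Vasserot \cite[thm~A]{VV} solved it, in the language of preprojective algebras, for the triple quivers of simply laced finite and affine Dynkin diagrams. For quantum toroidal superalgebras of type $A$ they constructed a homomorphism $\psi$ to a Hall algebra \cite[thm~B]{VV}. The image of $\iota$ has since been computed for many quivers. As far as we know, its kernel has been controlled only for triple quivers. We determine both for two further families.

The first family is indexed by symmetrizable Cartan matrices. The quiver with potential is defined in \S\ref{sec:QLG}. It is the triple quiver in the simply laced case. The algebra $\bfU^+$ is the positive half $U_q^+(L\mathfrak g)$ of the quantum loop group of the Kac-Moody algebra $\mathfrak g$.

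\begin{thmA}
Let $(c_{ij})$ be any symmetrizable generalized Cartan matrix.
\begin{itemize}
\item[(a)] The map $\iota:\bfK(Q,W)\to\bfK(Q)$ is injective.
\item[(b)] It is an isomorphism onto $U_q^+(L\mathfrak g)$ if and only if, for all $i,j$, one of the integers $c_{ij}$, $c_{ji}$ divides the other.
\end{itemize}
\end{thmA}

The condition in (b) holds in all finite and affine types, including the non simply laced ones, the twisted ones and $A_1^{(1)}$. It also holds for all symmetric matrices.

The second family consists of the consistent dimer models on the torus, see \S\ref{sec:dimer}. Every affine toric Gorenstein threefold comes from such a model \cite{IU}. Here $\bfU^+$ is the positive half of the reduced quiver quantum toroidal algebra of \cite{N4}, a trigonometric form of the quiver Yangian of \cite{LY}.

\begin{thmB}
For any consistent dimer model, $\iota$ is an isomorphism $\bfK(Q,W)\simeq\bfU^+$.
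\end{thmB}

The quivers attached to superalgebras in \cite{VV} are of this kind. Using the shuffle realization in \cite{NT2}, we get the following.

\begin{corC}
Let $m\neq n$ and $m+n\geqslant4$. For every parity sequence, $\bfK(Q,W)$ is isomorphic to the positive half of the quantum toroidal superalgebra of $\mathfrak{gl}(m|n)$ over $\K_T$.
\end{corC}

Both theorems are reduced by localization to statements on graded representations. For Theorem A we stratify these by the Jordan type of the loops. The potential is a quadratic form on each stratum, and an $\mathfrak{sl}_2$-argument locates its radical. For Theorem B we add a framing vector and stratify by the submodule it generates. This leads to noncommutative Hilbert schemes on which the potential has at most one critical point.

All our results are over the field $\K_T$. Theorem A of \cite{VV} also identifies an integral form, and we do not extend that part of it.

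\subsection{Relations with recent works}
For triple quivers, Negu\c t \cite{N1} proved that $\bfK(Q,W)=\bfU^+$ when the torus is generic enough, and a presentation is given in \cite{NSS}. He also extended the isomorphism of \cite{VV} over $\bbQ(q)$ to all quivers without loops or multiple edges. For multiple edges, \cite{N2} identifies $U_q^+(L\mathfrak g)$ with a quotient of the nilpotent preprojective Hall algebra, which has a kernel in general. Theorem A avoids this defect by using another potential. An integral embedding theorem for loop-nilpotent Hall algebras of triple quivers is proved in \cite{JN}.

In finite type our potential is that of Hernandez and Leclerc \cite{HL}, see also \cite{GLS}. Homomorphisms from non simply laced quantum groups to critical Hall or convolution algebras appear in \cite{YZ} and \cite{VV2}.

The closest result to Theorem B is in \cite{N4}. For the dimer models called shrubby there, Negu\c t presents $\bfU^+$ by generators and relations and proves that it is the image of $\iota$. This describes the Hall algebra modulo torsion. Theorem B shows that there is no torsion. The injectivity of $\psi$, conjectured in \cite{VV}, follows for $m\neq n$ from \cite{NT2}; the new point in Corollary C is surjectivity. The recent paper \cite{N6} gives surjections from Hall algebras onto orthosymplectic quantum groups. We do not treat those quivers.

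Several of our tools are borrowed. The stratification by Jordan type is used for triple quivers in \cite{D} and \cite{VV}. The stratification of framed representations is that of \cite{ER}, and its use for Hall algebras goes back to \cite{F}. The description of cyclic modules of dimer algebras comes from \cite{MR}. Lemma \ref{lem:strat} is the argument of Atiyah and Bott. Our computations with fiberwise linear functions are elementary forms of dimensional reduction \cite{I}.

\subsection{Notation}
Varieties are complex and quasi-projective, possibly reducible. If a linear group $H$ acts on $U$, then $\G^H(U)$ is the Grothendieck group of equivariant coherent sheaves, tensored with $\bbQ$. We put $\R_H=\G^H(\mathrm{pt})$. The Euler class of a bundle $V$ is $\sum_k(-1)^k[\Lambda^kV^*]$. We freely use the localization sequence, the Thom isomorphism, the self-intersection formula, the induction isomorphism, and the fact that $\G^H$ is unchanged when $H$ is replaced by a Levi subgroup, see \cite[ch.~5]{CG}.

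If $H$ is a product of general linear groups with maximal torus $S$, then $\R_S$ is free over $\R_H$ and, see \cite{M},
\begin{equation}\label{torus}
\G^S(U)=\G^H(U)\otimes_{\R_H}\R_S.
\end{equation}
Let $\frakp$ be a prime ideal of $\R_S$. Its \emph{support} is the subgroup $D\subset S$ such that a character $\chi$ is trivial on $D$ if and only if $1-\chi\in\frakp$. By \cite[thm~2.1]{T}, the direct image is an isomorphism
\begin{equation}\label{conc}
\G^S(U^D)_\frakp\simeq\G^S(U)_\frakp.
\end{equation}

\section{K-theoretic Hall algebras and quantum loop algebras}

\subsection{K-theory of an invariant function}
Let $w$ be an invariant regular function on an $H$-variety $U$, with zero scheme $U_0$. Define
$$w^!:\G^H(U)\to\G^H(U_0),\qquad[\mathcal F]\mapsto[\Coker(w|\mathcal F)]-[\Ker(w|\mathcal F)],$$
and put $\C^H(U)=\Coker(w^!)$. The direct image from $U_0$ to $U$ kills the image of $w^!$. So it induces a map $\iota:\C^H(U)\to\G^H(U)$.

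The map $w^!$ commutes with flat pullbacks and with direct images by closed embeddings. Hence, for $Z$ closed and invariant, we have an exact sequence
\begin{equation}\label{loc}
\C^H(Z)\to\C^H(U)\to\C^H(U\setminus Z)\to0.
\end{equation}
Likewise $\C^H$ inherits the induction and Levi isomorphisms, and the Thom isomorphism when the function is pulled back from the base.

Fix a closed invariant subset $N\subset U_0$. We consider two conditions on $U$:
\begin{itemize}
\item[(I)] the map $\iota:\C^H(U)\to\G^H(U)$ is injective,
\item[(S)] the direct image $\G^H(N)\to\C^H(U)$ is surjective.
\end{itemize}
For a subvariety $Z\subset U$ they refer to $w|_Z$ and $N\cap Z$.

\begin{lemma}\label{lem:strat}
Let $U$ be smooth. Let $U=Z_1\sqcup\dots\sqcup Z_r$ be a partition into smooth invariant subvarieties such that each union $Z_1\cup\dots\cup Z_k$ is open.
\begin{itemize}
\item[(a)] If each $Z_k$ satisfies $\mathrm{(S)}$, so does $U$.
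\item[(b)] If each $Z_k$ satisfies $\mathrm{(I)}$, and the Euler class of its normal bundle acts injectively on $\G^H(Z_k)$, then $U$ satisfies $\mathrm{(I)}$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $r$. Part (a) follows from \eqref{loc} and the localization sequence of $N$. For (b), let $j:Z_r\to U$ be the closed embedding and let $\iota(a)=0$. By induction $a$ vanishes on $U\setminus Z_r$, so $a=j_*b$. Then $0=j^*j_*\iota(b)$ is the product of $\iota(b)$ by the Euler class. Thus $\iota(b)=0$, and $b=0$.
\end{proof}

\subsection{K-theoretic Hall algebras}
Let $Q=(Q_0,Q_1)$ be a finite quiver and $T$ a nontrivial torus. Give each arrow $h$ a weight $t_h\in\X^*(T)$, with $t_h\neq1$ if $h$ is a loop. Let $W$ be a linear combination of oriented cycles of positive length and trivial weight.

Let $E$ be a $Q_0$-graded space of dimension $\beta$. Let $G_\beta$ be its automorphism group and $X_\beta$ the space of representations of $Q$ on $E$. The torus scales $x_h$ by $t_h$, and $w_\beta=\Tr W$ is invariant under $G_\beta\times T$. Let $N_\beta\subset X_\beta$ be the set of nilpotent representations, those on which all long enough paths act by zero. It lies in the zero scheme $X_{\beta,0}$ of $w_\beta$.

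We put $\bfK(Q)_\beta=\G^{G_\beta\times T}(X_\beta)\otimes_{\R_T}\K_T$. The product on $\bfK(Q)=\bigoplus_\beta\bfK(Q)_\beta$ is given by pullback and direct image along the spaces of representations with a stable flag. It is the shuffle product with the kernels
\begin{equation}\label{zeta}
\zeta_{ij}(z)=(1-z)^{-\delta_{ij}}\prod_{h:i\to j}(1-t_hz).
\end{equation}
Let $\alpha_i$ be the unit dimension vector at $i$. Let $\bfU^+$ be the subalgebra generated by the spaces $\bfK(Q)_{\alpha_i}$.

The space $\bfK(Q,W)_\beta$ is the Grothendieck group of the equivariant category of singularities of the derived zero fiber of $w_\beta$, with scalars extended to $\K_T$. In other words, it is the quotient of $\G^{G_\beta\times T}(X_{\beta,0})\otimes_{\R_T}\K_T$ by the classes of perfect complexes on the derived fiber. The direct image gives the algebra homomorphism $\iota$, see \cite[prop~3.6]{P} and \cite{VV}. The map $w_\beta^!$ takes vector bundles to perfect complexes, and $X_\beta$ is smooth. Hence the map $\iota$ of the previous subsection factors as
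\begin{equation}\label{factor}
\C^{G_\beta\times T}(X_\beta)\otimes_{\R_T}\K_T\twoheadrightarrow\bfK(Q,W)_\beta\to\bfK(Q)_\beta.
\end{equation}

As in \cite{VV}, the products may be twisted by signed characters of the Levi subgroups. This multiplies the kernels by signed monomials. It changes neither $\iota$ nor the subspace $\bfU^+$, so our results hold for every twist.

\begin{lemma}\label{lem:nil}
The image of $\G^{G_\beta\times T}(N_\beta)$ spans $\bfU^+_\beta$ over $\K_T$.
\end{lemma}

\begin{proof}
Write $G=G_\beta$. For a graded flag in $E$ with stabilizer $P$, let $X_P^+$ be the space of representations which map each step of the flag into the previous one. We have a proper map $\pi_P:G\times_PX_P^+\to N_\beta$. Since loops have nontrivial weights, the class of the origin is invertible in $\bfK(Q)_{\alpha_i}$. By the definition of the product, $\bfU^+_\beta$ is therefore spanned by direct images under the maps $\pi_B$ attached to complete flags. It remains to see that these direct images span $\G^{G\times T}(N_\beta)$.

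For $x\in N_\beta$, let $F_k(x)$ be the subspace killed by all paths of length $k$. Stratify $N_\beta$ by the dimension vectors of the $F_k(x)$, and let $P$ be the parabolic subgroup attached to a stratum. Any flag $F$ with $xF_k\subset F_{k-1}$ satisfies $F_k\subset F_k(x)$. So $\pi_P$ is an isomorphism over the stratum, and the rest of its image lies in strata where the $F_k(x)$ are larger. By the localization sequence and descending induction, the direct images under all the $\pi_P$ span $\G^{G\times T}(N_\beta)$.

Finally, refine the flag to a complete one with stabilizer $B$. The direct image along the flag bundle $G\times_BX_P^+\to G\times_PX_P^+$ is surjective, and $X_P^+\subset X_B^+$. The lemma follows.
\end{proof}

\subsection{Reduction to graded representations}
Let $\widehat Q$ be the quiver with vertex set $Q_0\times\X^*(T)$ and an arrow $(i,\tau)\to(j,\tau t_h)$ for each arrow $h:i\to j$ and each $\tau$. Its representations are the $\X^*(T)$-graded representations of $Q$. For a finitely supported dimension vector $\gamma$ of $\widehat Q$ we define $G_\gamma$, $X_\gamma$, $N_\gamma$ and $w_\gamma=\Tr W$ as before. Conditions (I) and (S) for $X_\gamma$ refer to the group $G_\gamma$ and the subset $N_\gamma$.

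\begin{proposition}\label{prop:red}\hfill
\begin{itemize}
\item[(a)] If every $X_\gamma$ satisfies $\mathrm{(I)}$, then $\iota:\bfK(Q,W)\to\bfK(Q)$ is injective.
\item[(b)] If every $X_\gamma$ satisfies $\mathrm{(S)}$, then the image of $\iota$ is $\bfU^+$.
\item[(c)] If $w_\gamma=0$ and $N_\gamma\neq X_\gamma$ for some $\gamma$, then the image of $\iota$ is not $\bfU^+$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $X=X_\beta$ and $N=N_\beta$. By \eqref{factor} and Lemma \ref{lem:nil}, parts (a) and (b) will follow from the exactness in the middle, after extension of scalars to $\K_T$, of the respective complexes
\begin{equation}\label{cx}
\G^H(X)\to\G^H(X_0)\to\G^H(X),\qquad
\G^H(X)\oplus\G^H(N)\to\G^H(X_0)\to0,
\end{equation}
where $H=G_\beta\times T$. By \eqref{torus} we may replace $H$ by a maximal torus $S$. We may then localize at a prime $\frakp$ of $\R_S$ with $\frakp\cap\R_T=0$. Let $D$ be its support. By \eqref{conc} we may replace $X$, $X_0$, $N$ by their $D$-fixed loci.

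The restriction $\X^*(T)\to\X^*(D)$ is injective, because $\frakp\cap\R_T=0$. Let $E_\chi\subset E$ be the subspace on which $D$ acts by $\chi^{-1}$. Then $X^D$ consists of the representations such that $x_hE_\chi\subset E_{\chi t_h}$. Choose a representative in each coset of $\X^*(T)$ in $\X^*(D)$. The weight spaces in a coset then give a dimension vector of $\widehat Q$. Since $\X^*(T)$ is infinite, we can choose the representatives so that the supports of these vectors are disjoint and not joined by any arrow. Let $\gamma$ be their sum. We obtain
$$X^D=X_\gamma,\qquad N^D=N_\gamma,\qquad w_\beta|_{X^D}=w_\gamma.$$

The torus $T$ acts on $X_\gamma$ through a homomorphism to the center of $G_\gamma$. So $S$ acts through a split surjection onto a maximal torus of $G_\gamma$. By \eqref{torus}, the complexes \eqref{cx} for $(X^D,S)$ are obtained from those for $(X_\gamma,G_\gamma)$ by a flat base change. This proves (a) and (b).

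For (c), forget the grading to view $X_\gamma$ inside some $X=X_\beta$. The grading gives a subgroup $D\subset S$ which maps isomorphically to $T$, such that $X^D=X_\gamma$. The restriction $r:\G^S(X)=\R_S\to\R_D=\R_T$ can be computed at any point of $X_\gamma$. Computing it at a point outside $N_\gamma$, we see from Lemma \ref{lem:nil} that $r$ kills $\bfU^+_\beta$. On the other hand $X_\gamma\subset X_0$, and $r[\calO_{X_\gamma}]$ is the Euler class of the $D$-module $X/X^D$, which is not zero. By \eqref{torus}, $r$ does not kill the image of $\iota$.
\end{proof}

\subsection{Quantum loop groups}\label{sec:QLG}
Let $(c_{ij})$ be a generalized Cartan matrix indexed by an ordered set $Q_0$. Fix positive integers $d_i$ such that $b_{ij}=d_ic_{ij}$ is symmetric. When $c_{ij}<0$ we put
$$g_{ij}=\gcd(-c_{ij},-c_{ji}),\qquad f_{ij}=-c_{ij}/g_{ij},\qquad\ell_{ij}=d_if_{ij}=d_jf_{ji}.$$
Thus $b_{ij}=-g_{ij}\ell_{ij}$. The condition in Theorem A(b) reads
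\begin{equation}\label{div}
f_{ij}=1\ \text{ or }\ f_{ji}=1\quad\text{whenever }c_{ij}<0.
\end{equation}

Let $T=\bbC^\times$, with basic character $q$. The quiver $Q$ has a loop $\omega_i$ of weight $q^{2d_i}$ at each vertex, and one arrow $x_{ji}:i\to j$ of weight $q^{b_{ij}}$ whenever $c_{ij}<0$. For a linear combination $y$ of paths from $i$ to $j$, set $\delta(y)=\omega_j^{f_{ji}}y-y\,\omega_i^{f_{ij}}$. The potential is
\begin{equation}\label{pot}
W=\sum_{i<j,\ c_{ij}<0}x_{ij}\,\delta^{g_{ij}}(x_{ji}).
\end{equation}

We have $\zeta_{ij}(z)=(1-q^{b_{ij}}z)/(1-z)^{\delta_{ij}}$ if $c_{ij}\neq0$, and $\zeta_{ij}=1$ otherwise. Up to a twist these are the kernels which define $U_q^+(L\mathfrak g)$, so $\bfU^+=U_q^+(L\mathfrak g)$, see \cite{N3}. We recall the known presentations, which are not used in the proofs. The algebra is generated by the coefficients of series $e_i(z)$ satisfying the Drinfeld relations
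$$(q^{b_{ij}}z-w)\,e_i(z)e_j(w)=(z-q^{b_{ij}}w)\,e_j(w)e_i(z).$$
Adding the Drinfeld-Serre relations gives a presentation in finite type \cite{NT1}. The same is true if each edge has $c_{ij}=-1$ or $c_{ji}=-1$, hence in all affine types except $A_1^{(1)}$ \cite[\S3.12]{N5}. For symmetric matrices one adds instead the zig-zag relations of \cite{N2}.

\subsection{Proof of Theorem A}
A point of $X_\gamma$ is a family of $\bbZ$-graded spaces $E_i$ with operators $\omega_i$ of degree $2d_i$ and maps $x_{ji}:E_i\to E_j$ of degree $b_{ij}$. Write $X_\gamma=\Omega\times V$, where $\Omega$ records the $\omega_i$ and $V$ the $x_{ji}$.

A \emph{string} at $i$ is a finite dimensional indecomposable graded $\bbC[\omega_i]$-module $\sigma$. It has a basis in degrees $a,a+2d_i,\dots,a'$. We call $c(\sigma)=(a+a')/2$ its \emph{center}. We order the strings at all the vertices totally, in such a way that $c(\sigma)<c(\tau)$ implies $\sigma<\tau$.

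\medskip
\emph{Step $1$.} We prove that $X_\gamma$ satisfies (I). By Proposition \ref{prop:red}(a), this gives Theorem A(a).

The group $G_\gamma$ has finitely many orbits $O$ in $\Omega$. We apply Lemma \ref{lem:strat} to the strata $O\times V$. Fix $\omega\in O$ and write $E=\bigoplus_\sigma M_\sigma\otimes\sigma$. The group $L=\prod_\sigma GL(M_\sigma)$ is a Levi subgroup of the stabilizer of $\omega$. So we may replace $(O\times V,G_\gamma)$ by $(V,L)$. The normal space to the stratum is
$$\bigoplus_{\sigma,\tau}\Hom(M_\sigma,M_\tau)\otimes\Ext^1(\sigma,\tau),$$
where extensions are taken in graded modules. A string is an indecomposable representation of a quiver of type $A$, so $\Ext^1(\sigma,\sigma)=0$. Hence the center of $L$ has no invariants in the normal space. Its Euler class is thus a nonzero element of the domain $\G^L(V)=\R_L$.

It remains to check (I) for $(V,L)$. The maps $x_{ji}$ join distinct vertices, so they have no component from a string to itself. Thus $V=V^+\oplus V^-$, where $V^+$ consists of the components $M_\sigma\otimes\sigma\to M_\tau\otimes\tau$ with $\tau>\sigma$, and $V^-$ of those with $\tau<\sigma$. A suitable central cocharacter of $L$ has positive weights on $V^+$ and negative weights on $V^-$. The function $w=w_\gamma(\omega,\cdot)$ is an $L$-invariant quadratic form. It therefore vanishes on $V^+$ and on $V^-$, and
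$$w(v^++v^-)=\langle\phi(v^+),v^-\rangle$$
for an $L$-linear map $\phi:V^+\to(V^-)^*$.

Put $V'=\Ker\phi\oplus V^-$. The zero scheme of $w$ in $V\setminus V'$ is a vector bundle over $V^+\setminus\Ker\phi$. So its equivariant Grothendieck group is generated over $\R_L$ by its structure sheaf, which is $w^![\calO]$. Hence $\C^L(V\setminus V')=0$, and \eqref{loc} gives
\begin{equation}\label{gen}
\C^L(V)=\R_L\cdot[\calO_{V'}].
\end{equation}
The element $\iota[\calO_{V'}]$ is the Euler class of $V^+/\Ker\phi$, which is not zero. Since $\R_L$ is a domain, $\iota$ is injective.

\medskip
\emph{Step $2$.} Assume \eqref{div}. We prove that $X_\gamma$ satisfies (S).

\begin{lemma}\label{lem:center}
Let $\sigma$, $\tau$ be strings at $i$, $j$ with $c_{ij}<0$. If there is a nonzero linear map $x:\sigma\to\tau$ of degree $b_{ij}$ with $\delta^{g_{ij}}(x)=0$, then $c(\tau)<c(\sigma)$.
\end{lemma}

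\begin{proof}
Write $g=g_{ij}$ and $\ell=\ell_{ij}$. The operators $\omega_i^{f_{ij}}$ and $\omega_j^{f_{ji}}$ have degree $2\ell$. Decompose $\sigma$ and $\tau$ into graded Jordan blocks for them. A block $\sigma'$ of $\sigma$ begins at most $f_{ij}-1$ steps after the beginning of $\sigma$, and ends at most $f_{ij}-1$ steps before its end. Hence, and likewise for a block $\tau'$ of $\tau$,
$$|c(\sigma')-c(\sigma)|\leqslant\ell-d_i,\qquad|c(\tau')-c(\tau)|\leqslant\ell-d_j.$$

Choose blocks such that the component $x':\sigma'\to\tau'$ of $x$ is not zero. Make each block an irreducible $\mathfrak{sl}_2$-module, with the given operator as the raising operator. The weight of a homogeneous vector is its degree minus the center, divided by $\ell$. The raising operator of $\Hom(\sigma',\tau')$ is $\delta$, and $x'$ has weight $-g+(c(\sigma')-c(\tau'))/\ell$. Now $\delta^g(x')=0$, while $\delta^g$ is injective on the weight spaces of weight $\leqslant-g$. So the weight of $x'$ is at least $1-g$, that is, $c(\tau')\leqslant c(\sigma')-\ell$. We get
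$$c(\tau)-c(\sigma)\leqslant\ell-d_i-d_j.$$
By \eqref{div}, $\ell$ equals $d_i$ or $d_j$. The right hand side is therefore negative.
\end{proof}

Keep the notation of Step 1. An element $x\in\Ker\phi$ lies in the radical of $w$. We have
$$\Tr\big(x_{ij}\,\delta^{g_{ij}}(x_{ji})\big)=\pm\Tr\big(\delta^{g_{ij}}(x_{ij})\,x_{ji}\big),$$
so $\delta^{g_{ij}}(x_{ji})=0$ for all ordered pairs $(i,j)$ with $c_{ij}<0$. Each component of $x$ satisfies the same equation. Since $x\in V^+$, Lemma \ref{lem:center} forces $x=0$. Thus $V'=V^-$.

If $x\in V^-$, then $(\omega,x)$ has a filtration whose quotients are the spaces $M_\sigma\otimes\sigma$ with $x=0$. Hence it is nilpotent. By \eqref{gen} each stratum satisfies (S), and so does $X_\gamma$ by Lemma \ref{lem:strat}(a). Proposition \ref{prop:red}(b) shows that the image of $\iota$ is $\bfU^+$.

\medskip
\emph{Step $3$.} Assume that $f_{ij},f_{ji}\geqslant2$ for some pair. Write $g=g_{ij}$ and $\ell=\ell_{ij}$, so that $\ell\geqslant2d_i$ and $\ell\geqslant2d_j$. Let $\gamma$ be the characteristic function of the set of vertices
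$$\{(i,n)\,;\,0\leqslant n<2\ell\}\ \cup\ \{(j,n)\,;\,\ell-g\ell\leqslant n<\ell+g\ell\}.$$
On $X_\gamma$ we have $\omega_i^{f_{ij}}=0$ and $\omega_j^{gf_{ji}}=0$ for degree reasons. So $w_\gamma=0$.

Every vertex of this set has an arrow to another one. Indeed, if $\omega_i$ leaves the set at $(i,n)$, then $\ell\leqslant n<2\ell$, and $(j,n-g\ell)$ is in the set. If $\omega_j$ leaves it at $(j,n)$, then $g\ell\leqslant n<\ell+g\ell$, and $(i,n-g\ell)$ is in the set. So the set carries an oriented cycle, and $N_\gamma\neq X_\gamma$. By Proposition \ref{prop:red}(c), the image of $\iota$ is not $\bfU^+$. Theorem A is proved.\qed

\begin{remark}
Step 1 uses only that $W$ is quadratic in the arrows $x_{ji}$. So Theorem A(a) holds for every invariant potential with this property.
\end{remark}

\section{Dimer models and super quantum groups}

\subsection{Dimer models}\label{sec:dimer}
A \emph{dimer model} is a finite quiver $Q$ embedded in a real two-dimensional torus $\Sigma$, cutting it into discs called faces. Each face is bounded by an oriented cycle of length at least $3$. Each arrow borders one clockwise face and one counterclockwise face. Let $W$ be any linear combination of the faces in which all coefficients are nonzero.

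We choose $T$ and the weights so that the faces have trivial weight and the induced map $H_1(\Sigma,\bbZ)\to\X^*(T)$ is injective. The basic example is $T=H^1(\Sigma,\bbC^\times)$. Then $\widehat Q$ is a disjoint union of copies of the lift of $Q$ to the plane.

The plane is contractible. So, after rescaling the arrows of $\widehat Q$, we may assume that the coefficient of a face of $\widehat Q$ is $1$ or $-1$ according to its orientation. This does not affect (I) and (S). Let $J$ be the Jacobi algebra of $\widehat Q$. Its relations identify, for each arrow, the two paths which complete it to a face. The critical points of $w_\gamma$ are the $J$-modules of dimension $\gamma$. All the faces through a vertex give the same element of $J$, and these elements define a central endomorphism $\sfw$ of every $J$-module.

The model is \emph{consistent} if its Jacobi algebra has the cancellation property. Equivalent conditions are listed in \cite[thm~11.1]{Bo}. We use only two standard consequences, see \cite{Bo}, \cite{Br} and \cite[\S4]{MR}.
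\begin{itemize}
\item[(D1)] There is a \emph{perfect matching}, that is, a set of arrows which meets each face exactly once.
\item[(D2)] For vertices $v,u$ in one component of $\widehat Q$ there is a path $p_{uv}$ from $v$ to $u$, trivial if $u=v$, such that every path from $v$ to $u$ equals $\sfw^kp_{uv}$ in $J$ for some $k\geqslant0$.
\end{itemize}
The relations of $J$ involve only paths of length at least $2$. So (D2) shows that $\widehat Q$ has no loops, which means that the loops of $Q$ have nontrivial weights.

Give degree $1$ to the arrows of the perfect matching and degree $0$ to the others. Then $W$ has degree $1$. By (D2), a nontrivial cycle of $\widehat Q$ equals $\sfw^k$ with $k\geqslant1$, so it has positive degree.

\begin{lemma}\label{lem:unique}
The projective $J$-module $P_v$ attached to a vertex $v$ has at most one submodule whose quotient has a given finite dimension vector $\alpha$.
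\end{lemma}

\begin{proof}
The operator $\sfw$ is nilpotent on a finite dimensional module. Indeed, every arrow is invertible on the submodule where $\sfw$ is invertible. The dimension vector of this submodule is thus constant on each component of $\widehat Q$. The components are infinite, so it is zero. By (D2), the part of $P_v$ at a vertex $u$ is a cyclic $\bbC[\sfw]$-module. The part of the submodule at $u$ must then be its image under $\sfw^{\alpha_u}$.
\end{proof}

\subsection{Noncommutative Hilbert schemes}
Fix a vertex $v$ and a dimension vector $\alpha$ of $\widehat Q$. The group $G_\alpha$ acts freely on the set of pairs $(x,e)$ such that $x\in X_\alpha$ and $e\in E_v$ generates $E$. The quotient $M_\alpha$ is smooth, irreducible or empty, and projective over $X_\alpha/\!/G_\alpha$, see \cite{ER}. The function $w_\alpha$ descends to it. The fiber $M_\alpha^{\mathrm{nil}}$ over the origin is projective and consists of the pairs with $x$ nilpotent.

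\begin{proposition}\label{prop:hilb}
Assume that $X_\eta$ satisfies $\mathrm{(I)}$ and $\mathrm{(S)}$. Then so does the $G_\eta$-variety $M_\alpha\times X_\eta$, for the function $w_\alpha+w_\eta$ and the subset $M_\alpha^{\mathrm{nil}}\times N_\eta$.
\end{proposition}

\begin{proof}
Write $M=M_\alpha$, $Y=X_\eta$ and $w=w_\alpha$. We omit the group $G_\eta$, which acts trivially on $M$.

The grading by the perfect matching gives a $\bbC^\times$-action on $M$ for which $w$ has weight $1$. The ring of functions on $X_\alpha/\!/G_\alpha$ is generated by traces of cycles \cite{LP}, and these have positive weights. So there is an equivariant closed embedding $M\subset\mathbb P(V)\times\bbC^n$, with positive weights on $\bbC^n$, such that $M^{\mathrm{nil}}$ is the fiber over $0\in\bbC^n$. For $y\in M$, let $m_-(y)$ and $m_+(y)$ be the lowest and the highest weight occurring in its image in $\mathbb P(V)$. The sets $\{m_-\geqslant c\}$ and $\{m_+\leqslant c\}$ are closed. The set $\{m_-=c\}$ is a disjoint union of attracting sets $S_F$ of fixed components $F$.

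By \cite{BB}, the map $S_F\to F$ is Zariski locally the projection of a product with a representation of $\bbC^\times$, namely the positive weight part of the tangent space. In such a chart $w=\sum_ks_ky_k$, where the $y_k$ are the fiber coordinates of weight $1$ and the $s_k$ are functions on the base. At a fixed point, $dw$ vanishes on tangent vectors of weight $\neq1$. So a point of $F$ is critical for $w$ on $M$ exactly when all the $s_k$ vanish there. By Lemma \ref{lem:unique}, there is at most one critical point $p$ in $M$. It is necessarily fixed.

We can therefore filter $M$ by closed subsets whose successive differences are of two kinds. One of them, if $p$ exists, is the attracting fiber $S_p$ over $p$. It is an affine space on which $w=0$, so $\C(S_p\times Y)=\C(Y)$. On each of the others some $s_k$ is invertible, so it has the form $Z\times\bbC$ with $w$ the second projection. The zero scheme of $w+w_\eta$ in $Z\times\bbC\times Y$ maps isomorphically to $Z\times Y$. Pullback from $Z\times Y$ followed by $(w+w_\eta)^!$ is then the identity, so $\C(Z\times\bbC\times Y)=0$.

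If there is no critical point, \eqref{loc} gives $\C(M\times Y)=0$ and we are done. Otherwise let $A^+$ be the closure of $S_p$. By \eqref{loc}, the map
\begin{equation}\label{onto}
\C(Y)\to\C(M\times Y),\qquad a\mapsto[\calO_{A^+}]\boxtimes a,
\end{equation}
is surjective. The same argument with a point in place of $Y$ shows that $\C(M)=\bbQ\,[\calO_{A^+}]$.

Let $F$ be the fixed component of $p$, and let $c=m_\pm(p)$. Let $A^-$ be the closure of the repelling set of $F$. It lies in $M^{\mathrm{nil}}\cap\{m_+\leqslant c\}$, so it is projective. We have $A^+\subset\{m_-\geqslant c\}$ and $A^+\cap\{m_-=c\}=S_p$. A point of $A^+\cap A^-$ is therefore a fixed point in $S_p$, hence equal to $p$. Both varieties are smooth at $p$. Their tangent spaces are the positive and the nonpositive weight parts of $T_pM$. So they meet transversally, and
\begin{equation}\label{one}
\chi(M,\calO_{A^+}\otimes^L\calO_{A^-})=1.
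\end{equation}

We prove (I). Tensoring with $\calO_{A^-}$ and taking the direct image gives a map $\G(M\times Y)\to\G(Y)$. By \eqref{one}, it takes $\iota([\calO_{A^+}]\boxtimes a)$ to $\iota(a)$. Since \eqref{onto} is surjective and $Y$ satisfies (I), so does $M\times Y$.

We prove (S). We claim that $[\calO_{A^-}]\neq0$ in $\C(M)$. If $w=0$, then $M=\{p\}$ and this is clear. Otherwise $R=\calO_{M,p}/(w)$ is a hypersurface ring with an isolated singularity. For finitely generated $R$-modules, Hochster \cite{H} defines
$$\theta(\mathcal E,\mathcal F)=\operatorname{length}\Tor^R_{2k}(\mathcal E,\mathcal F)-\operatorname{length}\Tor^R_{2k+1}(\mathcal E,\mathcal F),\qquad k\gg0.$$
This pairing is biadditive and vanishes on free modules. When $\mathcal E\otimes\mathcal F$ has finite length, it equals Serre's intersection multiplicity over $\calO_{M,p}$. The group $\G(M)$ is spanned by vector bundles, so $\mathcal F\mapsto\theta(\calO_{A^+,p},\mathcal F_p)$ is a linear form on $\C(M)$. Its value on $[\calO_{A^-}]$ is $1$ by transversality. This proves the claim.

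It follows that $[\calO_{A^+}]$ is a multiple of $[\calO_{A^-}]$ in $\C(M)$. The external product descends to $\C(M)\otimes\C(Y)$, because $w^!(b)\boxtimes a=(w+w_\eta)^!(b\boxtimes a)$ for $a\in\G(Y_0)$, and symmetrically. By \eqref{onto} and (S) for $Y$, the group $\C(M\times Y)$ is spanned by the classes $[\calO_{A^-}]\boxtimes a$ with $a$ supported on $N_\eta$. These are supported on $M^{\mathrm{nil}}\times N_\eta$.
\end{proof}

\subsection{Proof of Theorem B}
By Proposition \ref{prop:red}, it is enough to prove (I) and (S) for every $X_\gamma$. We use induction on the total dimension, the case $\gamma=0$ being trivial. Fix a vertex $v$ with $\gamma_v>0$ and write $G=G_\gamma$.

\medskip
\emph{Step $1$.} We prove (I) and (S) for $U=X_\gamma\times(E_v\setminus\{0\})$, with the subset $N_\gamma\times(E_v\setminus\{0\})$.

For $0\neq\alpha\leqslant\gamma$, let $Z_\alpha\subset U$ be the set of pairs $(x,e)$ such that $e$ generates a subrepresentation of dimension $\alpha$. This dimension is lower semicontinuous, so the $Z_\alpha$ can be ordered as in Lemma \ref{lem:strat}. Fix a decomposition $E=E'\oplus E''$ with $\dim E'=\alpha$. Put $\eta=\gamma-\alpha$, and let $P$ be the stabilizer of $E'$. Then $Z_\alpha=G\times_PZ'$, where $Z'$ is the set of pairs for which $e$ generates $E'$.

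The variety $Z'$ is a vector bundle over the product of $X_\eta$ and the space of cyclic pairs on $E'$. In particular $Z_\alpha$ is smooth. The function and the nilpotent locus are pulled back from the base. Conditions (I) and (S) for $Z_\alpha$ are thus equivalent to the same conditions for the $G_\eta$-variety $M_\alpha\times X_\eta$. They hold by induction and Proposition \ref{prop:hilb}.

The scalars in $G_\eta$ act trivially on $M_\alpha\times X_\eta$, so they define a $\bbZ$-grading on its equivariant Grothendieck group. Along the zero section of $Z'$, the normal bundle of $Z_\alpha$ is a quotient of
$$E''_v\oplus\bigoplus_{h:u\to u'}\Hom(E'_u,E''_{u'}).$$
The scalars act on this space with weight $1$. So the Euler class is $1$ plus terms of negative degree, and it acts injectively. Lemma \ref{lem:strat} now applies.

\medskip
\emph{Step $2$.} We pass from $U$ to $X_\gamma$.

Let $\epsilon\in\R_G$ be the Euler class of $E_v$. The Thom isomorphism and \eqref{loc} give
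\begin{equation}\label{eps}
\C^G(U)=\C^G(X_\gamma)/\epsilon\,\C^G(X_\gamma).
\end{equation}
The scalars in $G$ act trivially on $X_\gamma$. So the kernel of $\iota$ on $\C^G(X_\gamma)$ and the cokernel of $\G^G(N_\gamma)\to\C^G(X_\gamma)$ are $\bbZ$-graded $\R_G$-modules. The extreme terms of $\epsilon$ are the units $1$ and $\pm\det(E_v)^{-1}$, and their degrees differ. Hence, in any graded $\R_G$-module $\mathcal M$, the submodule $\epsilon\mathcal M$ contains no nonzero homogeneous element.

Let $a$ be a homogeneous element of the kernel. Its image in $\C^G(U)$ is zero by (I) for $U$. By \eqref{eps} it lies in $\epsilon\,\C^G(X_\gamma)$, so $a=0$. This is (I).

Let $\mathcal M$ be the cokernel. The pullback $\G^G(N_\gamma)\to\G^G(N_\gamma\times(E_v\setminus\{0\}))$ is surjective. So \eqref{eps} and (S) for $U$ give $\mathcal M=\epsilon\mathcal M$, whence $\mathcal M=0$. This is (S). Theorem B is proved.\qed

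\subsection{Super quantum groups}
Let $m\neq n$ and $m+n\geqslant4$. Let $Q_0=\bbZ/(m+n)\bbZ$. A parity sequence is a family of signs $s_i=\pm1$, indexed by $Q_0$, of which exactly $m$ are positive. The vertex $i$ is even if $s_i=s_{i+1}$, and odd otherwise.

The quiver of \cite[\S3]{VV} has arrows $x_i:i\to i+1$ and $y_i:i+1\to i$, and a loop $\omega_i$ at each even vertex. Their weights under $T=(\bbC^\times)^2$ are $(q/t)^{s_{i+1}}$, $(qt)^{s_{i+1}}$ and $q^{-2s_i}$. The potential is
$$W=\sum_{i\ \mathrm{even}}\omega_i(y_ix_i-x_{i-1}y_{i-1})+\sum_{i\ \mathrm{odd}}y_ix_ix_{i-1}y_{i-1}.$$

Let $\mathcal U^+$ be the positive half, over $\K_T$, of the quantum toroidal superalgebra of \cite{BM}. It is defined by the quadratic Drinfeld relations, a cubic Serre relation at each even vertex and a quartic Serre relation at each odd vertex. In \cite{VV} the quartic relation is listed only for odd vertices with two even neighbors; we impose it at all of them. For $m\neq n$, Negu\c t and Tsymbaliuk \cite[thm~3.3]{NT2} prove that the natural map from $\mathcal U^+$ to the shuffle algebra with the kernels \eqref{zeta}, suitably twisted, is injective. Thus $\mathcal U^+\simeq\bfU^+$.

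\begin{proof}[Proof of Corollary C]
We check that Theorem B applies. The terms of $W$ are the faces of the dimer model of the threefold $ab=c^md^n$, see \cite{Na}. The cycles $y_0x_0$ and $x_{m+n-1}\cdots x_0$ span $H_1(\Sigma,\bbZ)$. Their weights $q^{\pm2}$ and $(q/t)^{m-n}$ are independent, because $m\neq n$. The arrows $y_i$ with $s_{i+1}=1$ and the loops $\omega_i$ with $s_i=-1$ form a perfect matching. This gives (D1).

At a vertex of $\widehat Q$ above $i$, put $z_{s_i}=x_{i-1}y_{i-1}$ and $z_{s_{i+1}}=y_ix_i$. If $i$ is even, put also $z_{-s_i}=\omega_i$. With the signs normalized as in \S\ref{sec:dimer}, the relations of $J$ say that these definitions agree and that $z_+$ and $z_-$ commute with all the arrows. Their product is $\sfw$. So every path equals $z_+^kz_-^l$ times a path in the $x_i$ alone or in the $y_i$ alone. Its endpoints in $\widehat Q$ determine $k-l$ and the last factor. This gives (D2).

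We conclude that $\bfK(Q,W)\simeq\bfU^+\simeq\mathcal U^+$. On the generators, the inverse isomorphism is the map $\psi$ of \cite{VV}.
\end{proof}

\begin{thebibliography}{NSS}

\bibitem[BM]{BM} L. Bezerra, E. Mukhin, \emph{Braid actions on quantum toroidal superalgebras}, J. Algebra 585 (2021).

\bibitem[BB]{BB} A. Bia\l ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973).

\bibitem[Bo]{Bo} R. Bocklandt, \emph{Consistency conditions for dimer models}, arXiv:1104.1592.

\bibitem[Br]{Br} N. Broomhead, \emph{Dimer models and Calabi-Yau algebras}, Mem. Amer. Math. Soc. 215 (2012).

\bibitem[CG]{CG} N. Chriss, V. Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem[D]{D} B. Davison, \emph{The integrality conjecture and the cohomology of preprojective stacks}, J. Reine Angew. Math. 804 (2023).

\bibitem[ER]{ER} J. Engel, M. Reineke, \emph{Smooth models of quiver moduli}, Math. Z. 262 (2009).

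\bibitem[F]{F} H. Franzen, \emph{On cohomology rings of non-commutative Hilbert schemes and CoHa-modules}, Math. Res. Lett. 23 (2016).

\bibitem[GLS]{GLS} C. Geiss, B. Leclerc, J. Schr\"oer, \emph{Quivers with relations for symmetrizable Cartan matrices I}, Invent. Math. 209 (2017).

\bibitem[HL]{HL} D. Hernandez, B. Leclerc, \emph{A cluster algebra approach to $q$-characters of Kirillov-Reshetikhin modules}, J. Eur. Math. Soc. 18 (2016).

\bibitem[H]{H} M. Hochster, \emph{The dimension of an intersection in an ambient hypersurface}, Lecture Notes in Math. 862 (1981).

\bibitem[IU]{IU} A. Ishii, K. Ueda, \emph{Dimer models and the special McKay correspondence}, Geom. Topol. 19 (2015).

\bibitem[I]{I} M. U. Isik, \emph{Equivalence of the derived category of a variety with a singularity category}, Int. Math. Res. Not. (2013).

\bibitem[JN]{JN} S. Jindal, A. Negu\c t, \emph{$K$-theoretic Hall algebras and Coulomb branches}, arXiv:2605.19487.

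\bibitem[LP]{LP} L. Le Bruyn, C. Procesi, \emph{Semisimple representations of quivers}, Trans. Amer. Math. Soc. 317 (1990).

\bibitem[LY]{LY} W. Li, M. Yamazaki, \emph{Quiver Yangian from crystal melting}, J. High Energy Phys. (2020).

\bibitem[M]{M} A. Merkurjev, \emph{Equivariant K-theory}, in Handbook of K-theory, Springer, 2005.

\bibitem[MR]{MR} S. Mozgovoy, M. Reineke, \emph{On the noncommutative Donaldson-Thomas invariants arising from brane tilings}, Adv. Math. 223 (2010).

\bibitem[Na]{Na} K. Nagao, \emph{Derived categories of small toric Calabi-Yau 3-folds and curve counting invariants}, Q. J. Math. 63 (2012).

\bibitem[N1]{N1} A. Negu\c t, \emph{Shuffle algebras for quivers and wheel conditions}, arXiv:2108.08779.

\bibitem[N2]{N2} A. Negu\c t, \emph{Quantum loop groups for symmetric Cartan matrices}, arXiv:2207.05504.

\bibitem[N3]{N3} A. Negu\c t, \emph{Quantum loop groups for arbitrary quivers}, arXiv:2209.09089.

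\bibitem[N4]{N4} A. Negu\c t, \emph{Reduced quiver quantum toroidal algebras}, arXiv:2301.00703.

\bibitem[N5]{N5} A. Negu\c t, \emph{A new new coproduct on quantum loop algebras}, arXiv:2602.01130.

\bibitem[N6]{N6} A. Negu\c t, \emph{Quivers with potential for quantum affine superalgebras}, arXiv:2611.14550.

\bibitem[NSS]{NSS} A. Negu\c t, F. Sala, O. Schiffmann, \emph{Shuffle algebras for quivers as quantum groups}, arXiv:2111.00249.

\bibitem[NT1]{NT1} A. Negu\c t, A. Tsymbaliuk, \emph{Quantum loop groups and shuffle algebras via Lyndon words}, Adv. Math. 439 (2024).

\bibitem[NT2]{NT2} A. Negu\c t, A. Tsymbaliuk, \emph{Scary wheels (and super shrubs)}, arXiv:2609.00726.

\bibitem[P]{P} T. P\u adurariu, \emph{Categorical and K-theoretic Hall algebras for quivers with potential}, arXiv:2107.13642.

\bibitem[T]{T} R. W. Thomason, \emph{Une formule de Lefschetz en K-th\'eorie \'equivariante alg\'ebrique}, Duke Math. J. 68 (1992).

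\bibitem[VV]{VV} M. Varagnolo, E. Vasserot, \emph{K-theoretic Hall algebras, quantum groups and super quantum groups}, arXiv:2011.01203.

\bibitem[VV2]{VV2} M. Varagnolo, E. Vasserot, \emph{Non symmetric quantum loop groups and K-theory}, arXiv:2308.01809.

\bibitem[YZ]{YZ} Y. Yang, G. Zhao, \emph{The cohomological Hall algebras of a preprojective algebra with symmetrizer}, Algebr. Represent. Theory 26 (2023).

\end{thebibliography}

\end{document}
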